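\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nrm}{\vartriangleleft}

\title[Free solvable groups are stable]{Free solvable groups are permutation stable and Hilbert--Schmidt stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
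We prove that all finitely generated free solvable groups are permutation stable and Hilbert--Schmidt stable. This was known in derived length at most two. Permutation stability holds more generally for the free groups of finite rank in any product of nilpotent varieties, and for lamplighter groups over them. The proofs rest on a Rokhlin type property that is inherited by free nilpotent extensions, and on a structure theorem for the traces of solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

Equip the symmetric group $\mathrm{S}(n)$ and the unitary group $\mathrm{U}(n)$ with the normalized Hamming and Hilbert--Schmidt metrics, namely
$$ d_n(\sigma,\sigma') = \tfrac1n |\{i : \sigma(i) \ne \sigma'(i)\}| \quad\text{and}\quad d_n(u,v) = \left(\tfrac1n \mathrm{Tr}\,(u-v)^*(u-v)\right)^{1/2}. $$

\begin{definition}
A finitely generated group $G$ is \emph{permutation stable} if, whenever maps $f_n : G \to \mathrm{S}(n)$ satisfy
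$$ d_n(f_n(g)f_n(h), f_n(gh)) \xrightarrow{n\to\infty} 0 \quad \forall g,h \in G, $$
there are homomorphisms $\rho_n : G \to \mathrm{S}(n)$ with $d_n(f_n(g),\rho_n(g)) \to 0$ for all $g \in G$. It is \emph{Hilbert--Schmidt stable} if the same holds with $\mathrm{U}(n)$ in place of $\mathrm{S}(n)$.
\end{definition}

The basic examples are the free abelian groups: almost commuting permutations are close to commuting ones \cite{AP}, and likewise for unitary matrices \cite{Gle}. This paper shows that the same is true with commutativity replaced by solvability of any given derived length.

For amenable groups both kinds of stability have an intrinsic description. An \emph{invariant random subgroup} of $G$ is a conjugation invariant probability measure on the compact space $\Sub(G)$ of its subgroups. It is \emph{co-sofic} if it is a weak-$*$ limit of invariant random subgroups concentrated on subgroups of finite index. A \emph{trace} on $G$ is a conjugation invariant positive definite function $\tau$ with $\tau(e)=1$. It is \emph{finite dimensional} if it is the normalized character of a finite dimensional unitary representation.

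\begin{theorem}[Becker--Lubotzky--Thom \cite{BLT}, Hadwin--Shulman \cite{HS}]
\label{thm:criteria}
Let $G$ be a finitely generated amenable group.
\begin{enumerate}
\item $G$ is permutation stable if and only if all of its invariant random subgroups are co-sofic.
\item $G$ is Hilbert--Schmidt stable if and only if all of its traces are pointwise limits of finite dimensional traces.
\end{enumerate}
\end{theorem}

The first criterion gives the permutation stability of virtually polycyclic groups \cite{BLT}. Levit and Lubotzky \cite{LL} verified it for permutational wreath products of finitely generated abelian groups. They raised the problem for free metabelian groups, which Ishikura \cite{Ish} solved by developing their method. Using the second criterion, Levit and Vigdorovich \cite{LV} proved that free metabelian groups and finitely generated virtually nilpotent groups are Hilbert--Schmidt stable; see also \cite{ES}. For stable amenable groups of other kinds see \cite{Zhe, LL2, DLV, Bra, AL}.

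The arguments of \cite{LL, Ish} depend on Hall's theorem that finitely generated metabelian groups are residually finite \cite{Hal}. That theorem fails in derived length three, where there are even residually finite groups that are not permutation stable \cite{BLT}. So the free solvable groups of higher derived length have non-residually finite quotients and unstable quotients. The invariant random subgroups and traces of all these quotients have to be approximated. Our main result is that this can be done.

\begin{theorem}
\label{thm:main}
Let $F$ be a free group of finite rank and $F^{(d)}$ its $d$-th derived subgroup. For every $d \in \NN$ the free solvable group $F/F^{(d)}$ is permutation stable and Hilbert--Schmidt stable.
\end{theorem}

To our knowledge, neither assertion was known for any non-abelian $F$ and any $d \ge 3$.

\subsection*{Products of varieties and lamplighter groups}
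For permutations we prove more. Given a variety of groups $\cV$ and a group $R$, write $\cV(R)$ for the verbal subgroup, that is, the smallest normal subgroup of $R$ with quotient in $\cV$. The variety is \emph{nilpotent} if all its members are nilpotent of class at most some $c$.

\begin{theorem}
\label{thm:varieties}
Let $F$ be a free group of finite rank and $\cV_1,\ldots,\cV_d$ be nilpotent varieties. The group
$$ Q = F/\cV_1(\cV_2(\cdots \cV_d(F) \cdots)) $$
is permutation stable. So is the iterated wreath product $A_1 \wr (A_2 \wr \cdots (A_m \wr Q)\cdots)$ for any finite abelian groups $A_1,\ldots,A_m$.
\end{theorem}

This covers all free polynilpotent groups of finite rank. It also addresses the possibility, raised in \cite{LL}, of replacing the abelian acting group of a wreath product by other amenable groups.

\subsection*{An explicit formulation}
By a standard compactness argument, Theorem \ref{thm:main} amounts to the following statement.

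\begin{cor}
Let $F$ be the free group of rank $k$, let $d \in \NN$ and $\varepsilon > 0$. There are $\delta > 0$ and a finite set of words $E \subset F^{(d)}$ with the following property. If $n \in \NN$ and $\sigma_1,\ldots,\sigma_k \in \mathrm{S}(n)$ satisfy
$$ d_n(w(\sigma_1,\ldots,\sigma_k), \mathrm{id}) < \delta \quad \forall w \in E, $$
then there are $\sigma'_1,\ldots,\sigma'_k \in \mathrm{S}(n)$ that generate a solvable group of derived length at most $d$ and satisfy $d_n(\sigma_i,\sigma'_i) < \varepsilon$ for all $i$. The same holds in $\mathrm{U}(n)$.
\end{cor}

\subsection*{Rewirable groups}
We argue by induction on the derived length, with a hypothesis stronger than stability. Here is the idea. Let $R \nrm F$, and suppose that $F$ acts on a bundle of abelian groups by maps that are affine on the fibers. If the action on the base and the \emph{linear} parts of these maps satisfy the relations $R$, then $R$ acts by translations, so $[R,R]$ acts trivially. The translation parts are not constrained at all. An invariant random subgroup of $F/[R,R]$ gives rise to such a bundle, and by recurrence its linear holonomy groups are locally finite.

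What is required of $F/R$ is therefore that its actions can be made finite, by changing a small proportion of the edges, \emph{together with any locally finite holonomy}. We call such groups \emph{rewirable}; see Definition \ref{def:rewirable}. For the group $\ZZ$ this is close in spirit to Rokhlin's lemma. The point is that this property reproduces itself.

\begin{theorem}
\label{thm:rewirable}
Let $Q = F/R$, where $F$ is a free group of finite rank.
\begin{enumerate}
\item If $Q$ is rewirable and amenable then it is permutation stable.
\item If $Q$ is virtually polycyclic then it is rewirable.
\item If $Q$ is rewirable then so is $F/\cV(R)$ for every nilpotent variety $\cV$.
\item If $Q$ is rewirable then so is $A \wr Q$ for every finite abelian group $A$.
\item If $Q$ is rewirable and virtually solvable then $F/[R,R]$ is Hilbert--Schmidt stable.
\end{enumerate}
\end{theorem}

The last item depends on Theorem \ref{thm:traces}, which may be of independent interest. It says that every trace of a countable virtually solvable group is induced from a random subgroup that is locally finite modulo the elements acting as scalars. This should be compared with the theorems on induced characters of Howe \cite{How} for finitely generated nilpotent groups and of Levit and Vigdorovich \cite{LV} for metabelian and polycyclic groups.

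\subsection*{Outline of the paper}
Rewirings are introduced in \S\ref{sec:rewirings}. The base of the induction is established in \S\ref{sec:polycyclic}; as in \cite{LL}, it uses the F{\o}lner transversals of Weiss. The local finiteness of the holonomy is proved in \S\ref{sec:recurrence}, and the induction step is carried out in \S\ref{sec:extensions}. We study traces in \S\ref{sec:traces} and assemble the main results in \S\ref{sec:stability}.

\subsection*{Open problems and questions}
Our treatment of wreath products needs the lamp group to be finite, so it does not recover the whole theorem of \cite{LL}. Is $\ZZ \wr Q$ permutation stable for every free solvable group $Q$ of finite rank?

Are the Grigorchuk group and the B.~H.~Neumann groups rewirable? They are permutation stable by \cite{Zhe} and \cite{LL2}. A positive answer would give the same for the lamplighter groups over them.

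Our proofs give no rate of stability. It would be interesting to find one, as was recently done in \cite{DV} for the lamplighter group in the Hilbert--Schmidt metric.

\medskip
\emph{We write $[x,y] = x^{-1}y^{-1}xy$, and $\gamma_1(R) = R$, $\gamma_{i+1}(R) = [\gamma_i(R),R]$. We use freely that locally finite groups are closed under subgroups, quotients and extensions. Assertions about the points of a measure space are meant almost everywhere.}

\section{Systems and rewirings}
\label{sec:rewirings}

From now on $F$ is a free group with a finite basis $S$, and $|f|$ is the word length of $f \in F$.

\subsection*{Systems}
Let $G$ be a countable group. A \emph{$G$-space} is a standard probability space $(X,\mu)$ with a measure preserving Borel action of $G$. The stabilizer of $x \in X$ is denoted $G_x$. A \emph{field of subgroups} on $X$ is a Borel map $L : X \to \Sub(G)$ with $L(gx) = gL(x)g^{-1}$ for all $g \in G$. Observe that the elements that lie in $L(x)$ for almost every $x$ form a normal subgroup of $G$.

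\begin{definition}
A \emph{system} $\cX = (X,\mu,H,K)$ consists of an $F$-space $(X,\mu)$ and two fields of subgroups such that
$$ K(x) \nrm H(x) \le F_x \quad\text{and}\quad H(x)/K(x) \text{ is locally finite.} $$
Given $R \nrm F$, the system is \emph{over $F/R$} if $R \le K(x)$. It is \emph{finite} if $[F:K(x)] < \infty$.
\end{definition}

One may think of a system as a random Schreier graph $F/H(x)$ together with a Galois cover $F/K(x)$ whose deck group is locally finite.

\subsection*{Rewirings}
A \emph{cocycle} over an $F$-space $Y$ is a Borel map $\alpha$ from $F \times Y$ to a countable group with $\alpha(fg,y) = \alpha(f,gy)\alpha(g,y)$. As $F$ is free, any Borel map on $S \times Y$ extends uniquely to a cocycle.

\begin{definition}
A \emph{rewiring} of the system $\cX$ consists of an $F$-space $(Y,\nu)$, a Borel map $\varphi : Y \to X$ with $\varphi_*\nu = \mu$, and a cocycle $\alpha : F \times Y \to F$, such that for all $f \in F$
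\begin{itemize}
\item[(R1)] $\varphi(fy) = \alpha(f,y)\varphi(y)$, and
\item[(R2)] if $\alpha(f,y) \in H(\varphi(y))$ then $fy = y$.
\end{itemize}
Its \emph{cost} is $\cost(\alpha) = \sum_{s \in S} \nu(\{y : \alpha(s,y) \ne s\})$. The \emph{rewired system} is $\cX^\alpha = (Y,\nu,H^\alpha,K^\alpha)$, where
$$ H^\alpha(y) = \{f : \alpha(f,y) \in H(\varphi(y))\}, \qquad K^\alpha(y) = \{f : \alpha(f,y) \in K(\varphi(y))\}. $$
\end{definition}

\begin{lemma}
\label{lem:basic}
Let $(Y,\nu,\varphi,\alpha)$ be a rewiring of $\cX$.
\begin{enumerate}
\item $\cX^\alpha$ is a system.
\item $\nu(\{y : \alpha(f,y) \ne f\}) \le |f| \,\cost(\alpha)$ for every $f \in F$.
\item If $(Y',\nu',\varphi',\alpha')$ is a rewiring of $\cX^\alpha$, then $(\cX^\alpha)^{\alpha'}$ is obtained from $\cX$ by a single rewiring of cost at most $\cost(\alpha) + \cost(\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
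The map $\alpha(\cdot,y)$ restricts to a homomorphism on $F_y$. By (R2), the sets $H^\alpha(y)$ and $K^\alpha(y)$ are the preimages of $H(\varphi(y))$ and $K(\varphi(y))$ under this homomorphism. So $K^\alpha(y) \nrm H^\alpha(y) \le F_y$, and the quotient embeds in $H(\varphi(y))/K(\varphi(y))$. The equivariance of $H^\alpha$ and $K^\alpha$ follows from (R1) and the identity
\begin{equation}
\label{eq:conj}
\alpha(gfg^{-1},gy) = \alpha(g,y)\,\alpha(f,y)\,\alpha(g,y)^{-1} \qquad \forall f \in F_y, \; g \in F.
\end{equation}
This gives (1). Item (2) follows from the cocycle identity and the invariance of $\nu$.

For (3), use the map $\varphi \circ \varphi'$ and $\alpha''(f,y') = \alpha(\alpha'(f,y'),\varphi'(y'))$. Condition (R1) for $\alpha'$ shows that $\alpha''$ is a cocycle, and (R1) for $\alpha''$ follows by composing. We have $\alpha''(f,y') \in H(\varphi\varphi'(y'))$ if and only if $\alpha'(f,y') \in H^\alpha(\varphi'(y'))$, and similarly for $K$. This proves (R2) and identifies the rewired system. Finally $\alpha''(s,y') = s$ as soon as $\alpha'(s,y') = s$ and $\alpha(s,\varphi'(y')) = s$.
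\end{proof}

Suppose that $X$ is partitioned into countably many invariant sets. Rewirings of cost less than $\varepsilon$ of the pieces, taken with their normalized measures, combine to a rewiring of $\cX$ of cost less than $\varepsilon$. So we may always treat such pieces separately.

\subsection*{Rewirable groups}

\begin{definition}
\label{def:rewirable}
The group $Q = F/R$ is \emph{rewirable} if every system $\cX$ over $F/R$ has rewirings $\alpha$ of arbitrarily small cost such that $\cX^\alpha$ is a finite system over $F/R$.
\end{definition}

\begin{lemma}
Being rewirable does not depend on the presentation $Q = F/R$.
\end{lemma}

\begin{proof}
Let $Q = F'/R'$ be another presentation, with finite basis $S'$. Choose a homomorphism $\beta : F' \to F$ lifting the identity of $Q$. A system over either presentation is the same thing as a $Q$-space with two suitable fields of subgroups of $Q$. Let $(Y,\nu,\varphi,\alpha)$ be a rewiring with respect to $F$ whose rewired system is finite and over $F/R$. Let $F'$ act on $Y$ via $\beta$.

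For $s' \in S'$ choose $\alpha'(s',y) \in F'$ in a Borel manner, having the same image in $Q$ as $\alpha(\beta(s'),y)$, and equal to $s'$ whenever $\alpha(\beta(s'),y) = \beta(s')$. Extend $\alpha'$ to a cocycle. Then $\alpha'(f',y)$ and $\alpha(\beta(f'),y)$ have the same image in $Q$ for all $f' \in F'$. Hence $\alpha'$ is a rewiring, and $K^{\alpha'}(y) = \beta^{-1}(K^\alpha(y))$ has finite index and contains $R'$. By Lemma \ref{lem:basic} its cost is at most $\cost(\alpha)\sum_{s'} |\beta(s')|$.
\end{proof}

\begin{prop}
\label{prop:cosofic}
Every invariant random subgroup of a rewirable group is co-sofic.
\end{prop}

\begin{proof}
Let $\mu$ be an invariant random subgroup of $Q = F/R$. Take $X = \Sub(Q)$ with the conjugation action, and let $H(x) = K(x)$ be the preimage of $x$ in $F$. This is a system over $F/R$. Let $\alpha$ be a rewiring of cost less than $\varepsilon$ with $\cX^\alpha$ finite and over $F/R$. The law $\mu_\varepsilon$ of $H^\alpha(y)/R$ is an invariant random subgroup concentrated on subgroups of finite index.

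If $D \subset F$ is finite, then $H^\alpha(y) \cap D = H(\varphi(y)) \cap D$ outside a set of measure at most $\varepsilon\sum_{f \in D}|f|$. Since $\varphi_*\nu = \mu$, it follows that $\mu_\varepsilon \to \mu$ as $\varepsilon \to 0$.
\end{proof}

\section{Virtually polycyclic groups}
\label{sec:polycyclic}

Every subgroup of a virtually polycyclic group is finitely generated, and by a theorem of Mal'cev it is closed in the profinite topology \cite[\S1.3]{LR}. We also need the following result.

\begin{theorem}[Weiss \cite{Wei}, see also \cite{AJN}]
\label{thm:Weiss}
Let $\Gamma$ be a finitely generated amenable group and $\Gamma_i$ a descending chain of normal subgroups of finite index with trivial intersection. For every finite set $D \subset \Gamma$ and $\delta > 0$, some $\Gamma_i$ has a transversal $T$ with $|\{t \in T : Dt \not\subset T\}| < \delta|T|$.
\end{theorem}

\begin{prop}
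\label{prop:polycyclic}
Virtually polycyclic groups are rewirable.
\end{prop}

\begin{proof}
Let $\cX$ be a system over the virtually polycyclic group $F/R$. This group has countably many subgroups. We may therefore assume that the pair $(H(x),K(x))$ is conjugate to a fixed pair $(H_0,K_0)$. The conjugacy class of this pair carries an invariant probability measure, so it is finite. Hence the common normalizer $F_1$ of $H_0$ and $K_0$ has finite index in $F$. The set
$$ X_0 = \{x \in X : H(x) = H_0, \; K(x) = K_0\} $$
is $F_1$-invariant, and $X = \coprod_{t \in T_1} tX_0$ for a left transversal $T_1$ of $F_1$ in $F$.

The group $H_0/K_0$ is finitely generated and locally finite, hence finite. By Mal'cev's theorem there is a descending chain of normal subgroups $M_i \nrm F$ of finite index with
$$ R \le M_i \le F_1, \qquad H_0 \cap M_i \le K_0 \qquad\text{and}\qquad \textstyle\bigcap_i H_0M_i = H_0. $$
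Fix $\delta > 0$. The set $D = F_1 \cap T_1^{-1}ST_1$ is finite. Apply Theorem \ref{thm:Weiss} to the group $F_1/H_0$ and the chain $H_0M_i/H_0$. We obtain $M = M_i$ and a transversal $T_0$ of $H_0M$ in $F_1$ such that $Dt \subset T_0H_0$ for all but $\delta|T_0|$ elements $t \in T_0$. Then $T = T_1T_0$ is a left transversal of $H_0M$ in $F$, and
\begin{equation}
\label{eq:folner}
|\{t \in T : st \notin TH_0\}| \le \delta|T| \qquad \forall s \in S.
\end{equation}

Identify $T$ with $F/H_0M$ and denote the resulting action by $f \cdot t$. For $s \in S$ and $t \in T$ choose $h(s,t) \in H_0$ with $st \in (s\cdot t)\,h(s,t)M$. If $st \in TH_0$ we make the choice so that $st = (s \cdot t)\,h(s,t)$. Extend $h$ to a cocycle $F \times T \to H_0$. Two cocycles that agree on $S$ coincide, so
\begin{equation}
\label{eq:modM}
h(f,t) \equiv (f\cdot t)^{-1} f t \pmod M \qquad \forall f \in F, \; t \in T.
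\end{equation}

Let $Y = T \times X_0$ with the normalized product measure $\nu$, and let $F$ act on the first coordinate only. Define
$$ \varphi(t,x) = tx \quad\text{and}\quad \alpha(f,(t,x)) = (f\cdot t)\,h(f,t)\,t^{-1}. $$
Then $\alpha$ is a cocycle, and $\varphi_*\nu = \mu$ because $T$ meets all cosets of $F_1$ equally often. Condition (R1) holds because $H_0$ fixes the points of $X_0$. If $\alpha(f,(t,x))$ lies in $H(tx) = tH_0t^{-1}$ then $f\cdot t \in tH_0$, so $f \cdot t = t$. This is (R2). The cost is at most $\delta|S|$ by (\ref{eq:folner}).

Finally let $f \in M$. Then $f\cdot t = t$, and $h(f,t) \in H_0 \cap M \le K_0$ by (\ref{eq:modM}). So $\alpha(f,(t,x)) \in K(tx)$. We have shown that $R \le M \le K^\alpha(y)$, so $\cX^\alpha$ is a finite system over $F/R$.
\end{proof}

\section{Recurrence and local finiteness}
\label{sec:recurrence}

Fix a normal subgroup $R \nrm F$. The \emph{$R$-core} of a subgroup $K \le F$ is
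$$ K^\flat = \bigcap_{r \in R} rKr^{-1}. $$
It is normalized by $R$ and by the normalizer of $K$. The goal of this section is the following.

\begin{prop}
\label{prop:core}
Let $K$ be a random subgroup of $F$ whose law is invariant under conjugation by $R$. If $\gamma_{c+1}(R) \le K$ almost surely for some $c \ge 0$, then $K/K^\flat$ is almost surely locally finite.
\end{prop}

The case $c = 1$, which is all that Theorem \ref{thm:main} requires, is a variant of the finite orbit argument of \cite[Proposition 5.3]{LL}.

\subsection*{Two lemmas}

\begin{lemma}
\label{lem:finitary}
Let $g_1,\ldots,g_k$ be automorphisms of an abelian group $B$, each fixing pointwise a subgroup of finite index. Then they generate a finite group.
\end{lemma}

\begin{proof}
The subgroup $B_0$ of common fixed points has finite index, and the subgroup $B_1 = \sum_i (g_i - 1)B$ is finite. Each $g_i$ acts trivially on $B/B_1$. So an element $g \in \langle g_1,\ldots,g_k\rangle$ is determined by the homomorphism $g - 1 : B/B_0 \to B_1$, for which there are finitely many possibilities.
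\end{proof}

Let $(\Omega,\PP)$ be an ergodic $R$-space and $B$ a countable abelian group. For a measurable function $u : \Omega \to B$ put $\Delta_r u(\omega) = u(r\omega) - u(\omega)$. Say that $u$ has \emph{degree at most $c$} if $\Delta_{r_0}\cdots\Delta_{r_c}u = 0$ for all $r_0,\ldots,r_c \in R$. Functions of degree at most $0$ are constant by ergodicity.

\begin{lemma}
\label{lem:polynomial}
If $u$ has degree at most $c$ and $\PP(u = 0) > 0$, then $nu = 0$ for some $n \in \NN$.
\end{lemma}

\begin{proof}
We make two observations, both by induction on the degree. The first is the familiar bound for polynomials: a non-zero function $v$ of degree at most $c$ satisfies $\PP(v \ne 0) \ge 2^{-c}$. Indeed, either $v$ is constant, or some $\Delta_r v$ is a non-zero function of degree at most $c-1$, and $\PP(\Delta_r v \ne 0) \le 2\,\PP(v \ne 0)$.

The second is that a function $v$ of finite degree with values in a torsion-free group is constant. Indeed, by induction each $\Delta_r v$ is a constant $b_r$. The law of $v$ is then a probability measure on a countable group that is invariant under translation by $b_r$. This forces $b_r = 0$, so $v$ is invariant.

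By the second observation $u$ is constant modulo the torsion subgroup of $B$. Since $u$ vanishes with positive probability, it takes torsion values. Hence $\PP(m!\,u \ne 0) \to 0$ as $m \to \infty$. By the first observation $m!\,u = 0$ for large $m$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:core}}
We argue by induction on $c$. If $c = 0$ then $R \le K$ and $K^\flat = K$. Let $c \ge 1$. By the ergodic decomposition we may assume that the law $\PP$ of $K$ is ergodic under $R$. We note two facts. Since $F$ is countable, almost surely every $k \in K$ has $\PP(k \in K) > 0$. And if $\PP(f \in K) = 1$ then $f \in K^\flat$ almost surely.

Put $C = \gamma_c(R)$ and $D = K \cap C$. As $[C,R] \le D \le C$, the subgroup $D$ is normalized by $R$. It is thus an $R$-invariant function of $K$, and so it is almost surely constant. The group $B = C/D$ is abelian. Both $K$ and $R$ act on $B$ by conjugation, and $R$ acts trivially.

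\smallskip
\emph{Step 1. The image of $K$ in $\Aut(B)$ is locally finite.} Fix $k \in F$ such that the event $E = \{k \in K\}$ has positive probability. Then $k$ normalizes $D$. Let $B^k \le B$ be its subgroup of fixed points. If $z \in C$ and $k$ lies in both $K$ and $zKz^{-1}$, then $[k,z] \in K \cap C = D$, which means that $zD \in B^k$. So the translates of $E$ by representatives of distinct cosets of $B^k$ are essentially disjoint. They all have the same measure, so $[B:B^k] < \infty$. Now apply Lemma \ref{lem:finitary}.

\smallskip
\emph{Step 2. Reduction to a subgroup.} The induction hypothesis applies to the random subgroup $KC$. So $KC/K_1$ is locally finite, where $K_1 = (KC)^\flat$ is almost surely constant. Let $K_2$ be the kernel of the action of $K_1$ on $B$. This is a fixed subgroup that is normalized by $R$, and $C \le K_2 \le KC$. The subgroup $K \cap K_2$ is the kernel of the natural map $K \to KC/K_1 \times \Aut(B)$, whose image is locally finite by Step 1. It remains to show that $(K \cap K_2)/(K^\flat \cap K_2)$ is locally finite. We show that it is an abelian torsion group.

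\smallskip
\emph{Step 3. Polynomial functions.} Each $f \in K_2$ can be written as $f = kz$ with $k \in K \cap K_2$ and $z \in C$, where $z$ is unique modulo $D$. Define $u_f(K) = zD \in B$. This is a measurable function of $K$, and it vanishes exactly when $f \in K$. Since $K_2$ and $R$ act trivially on $B$, we have
$$ u_{fg} = u_f + u_g \quad\text{and}\quad u_f(rKr^{-1}) = u_{r^{-1}fr}(K) \qquad \forall f,g \in K_2, \; r \in R. $$
The first identity shows that $u_{[f,g]} = 0$. Hence $[K_2,K_2] \le K^\flat$.

The two identities together give $\Delta_r u_f = u_{[f,r]}$, where $[f,r] \in R \cap K_2$. After $c+1$ differences we arrive at $u_g$ for some $g \in \gamma_{c+1}(R) \le K$, and this function is zero. So $u_f$ has degree at most $c$. If $\PP(f \in K) > 0$, Lemma \ref{lem:polynomial} provides $n \in \NN$ with $u_{f^n} = nu_f = 0$, and then $f^n \in K^\flat$. Thus almost surely every element of $K \cap K_2$ has a positive power in $K^\flat$. \qed

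\section{Extensions of rewirable groups}
\label{sec:extensions}

\subsection*{Passing to ergodic components}
Let $R \nrm F$, and let $\cX = (X,\mu,H,K)$ be a system over $F/\gamma_{c+1}(R)$ for some $c$. Let $p : (X,\mu) \to (W,\overline\mu)$ be the map to the space of ergodic components of $R$, with disintegration $\mu = \int \mu_w \,\mathrm{d}\overline\mu(w)$. Since $R$ is normal, $W$ is an $F$-space on which $R$ acts trivially, the map $p$ is equivariant, and $f_*\mu_w = \mu_{fw}$ for all $f \in F$.

The fields $K^\flat(x)$ and $H(x)R$ are constant along $R$-orbits, so we may regard them as fields on $W$. Note that $K^\flat \nrm HR$. Note also that $K^\flat$ contains every normal subgroup of $F$ that is contained in $K$.

\begin{lemma}
\label{lem:lift}
The quadruple $\overline\cX = (W,\overline\mu,HR,K^\flat R)$ is a system over $F/R$. If $(Y_0,\nu_0,\varphi_0,\alpha)$ is a rewiring of $\overline\cX$, then $\cX$ has a rewiring of the same cost on the space
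$$ Y = \{(y,x) \in Y_0 \times X : \varphi_0(y) = p(x)\}, $$
for which $K^\alpha(y,x) = \{f \in F : \alpha(f,y) \in K(x)\}$.
\end{lemma}

\begin{proof}
The group $H(x)R$ fixes the point $p(x)$. The group $HR/K^\flat R$ is a quotient of $H/K^\flat$. The latter is locally finite, because $H/K$ is so by assumption and $K/K^\flat$ is so by Proposition \ref{prop:core}. This proves the first assertion.

Equip $Y$ with the following measure, action, map and cocycle:
$$ \nu = \int \delta_y \otimes \mu_{\varphi_0(y)} \,\mathrm{d}\nu_0(y), \qquad f(y,x) = (fy,\alpha(f,y)x), $$
$$ \varphi(y,x) = x, \qquad \alpha(f,(y,x)) = \alpha(f,y). $$
By (R1) for $\varphi_0$ we have $\alpha(f,y)_*\mu_{\varphi_0(y)} = \mu_{\varphi_0(fy)}$. So the action is well defined and preserves $\nu$. Clearly $\varphi_*\nu = \mu$, condition (R1) holds, and the cost is unchanged. If $\alpha(f,y) \in H(x)$, then $\alpha(f,y)x = x$, and $fy = y$ by (R2) for $\overline\cX$. This is (R2) for $\cX$.
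\end{proof}

\subsection*{Free nilpotent extensions}

\begin{theorem}
\label{thm:extension}
If $F/R$ is rewirable and $\cV$ is a nilpotent variety, then $F/\cV(R)$ is rewirable.
\end{theorem}

\begin{proof}
Let $\cX$ be a system over $F/\cV(R)$ and $\varepsilon > 0$. As $\cV$ is nilpotent, Lemma \ref{lem:lift} applies. Choose a rewiring $(Y_0,\nu_0,\varphi_0,\alpha)$ of $\overline\cX$ of cost less than $\varepsilon/2$ whose rewired system is finite and over $F/R$. Lift it to a rewiring of $\cX$ on the space $Y$.

Let $\Lambda(y)$ be the largest normal subgroup of $F$ contained in $(K^\flat R)^\alpha(y)$. It has finite index and contains $R$. Since $\Lambda(y)$ fixes $y$, for $(y,x) \in Y$ we have a homomorphism
$$ \alpha(\cdot,y) : \Lambda(y) \to K^\flat(x)R. $$
Now $\cV(R) \le K^\flat(x)$, so the group $K^\flat(x)R/K^\flat(x) \cong R/(R \cap K^\flat(x))$ belongs to $\cV$. Therefore the homomorphism maps $\cV(\Lambda(y))$ into $K^\flat(x) \le K(x)$. In other words
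$$ \cV(\Lambda(y)) \le K^\alpha(y,x). $$

The function $\Lambda(y)$ is $F$-invariant and takes countably many values. On the piece of $Y$ where it equals $\Lambda$, the system $\cX^\alpha$ is over $F/\cV(\Lambda)$. This group is finitely generated and virtually nilpotent. By Proposition \ref{prop:polycyclic} the piece can be rewired, at cost less than $\varepsilon/2$, to a finite system over $F/\cV(\Lambda)$. Since $\cV(R) \le \cV(\Lambda)$, the result is also a system over $F/\cV(R)$. We conclude by combining the pieces and composing the two rewirings as in Lemma \ref{lem:basic}.
\end{proof}

\subsection*{Lamplighter groups}

\begin{theorem}
\label{thm:wreath}
If $Q$ is rewirable and $A$ is a finite abelian group, then $A \wr Q$ is rewirable.
\end{theorem}

\begin{proof}
Write $Q = F_0/R_0$ and $A = F_1/R_1$, where $F_0$ and $F_1$ are free with finite bases $S_0$ and $S_1$. Put $F = F_0 * F_1$. Let $\rho : F \to F_0$ be the retraction that kills $F_1$, and put $R = \rho^{-1}(R_0)$. Then $A \wr Q = F/J$, where $J$ is the normal closure of $R_0 \cup R_1 \cup [R,R]$, and $R/J \cong \bigoplus_Q A$.

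Let $\cX$ be a system over $F/J$. Form the system $\overline\cX$ of Lemma \ref{lem:lift}. Since $J \le K^\flat$, the group $K^\flat R/K^\flat$ is abelian of finite exponent. Hence $HR/K^\flat$ is locally finite. It follows that
$$ \cX_0 = (W,\overline\mu, \, HR \cap F_0, \, K^\flat \cap F_0) $$
is a system for the free group $F_0$, and it is over $F_0/R_0$. Choose a rewiring $(Y_0,\nu_0,\varphi_0,\alpha)$ of $\cX_0$ of cost less than $\varepsilon$ whose rewired system is finite and over $F_0/R_0$.

Let $F$ act on $Y_0$ via $\rho$, and extend the cocycle to $F$ by $\alpha(s,y) = s$ for $s \in S_1$. Comparing values on the generators gives
\begin{equation}
\label{eq:retract}
\rho(\alpha(f,y)) = \alpha(\rho(f),y) \qquad \forall f \in F.
\end{equation}
We claim that this is a rewiring of $\overline\cX$. Condition (R1) holds on the generators, and hence in general, because $F_1 \le R$ acts trivially on $W$. If $\alpha(f,y) \in HR$ then $\alpha(\rho(f),y) \in HR \cap F_0$, by (\ref{eq:retract}) and since $\ker\rho \le R$. So $fy = \rho(f)y = y$, which is (R2). Lift this rewiring to $\cX$ by Lemma \ref{lem:lift}. Its cost is still less than $\varepsilon$.

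The subgroup $\Lambda(y) = \rho^{-1}\big((K^\flat \cap F_0)^\alpha(y)\big)$ has finite index in $F$, contains $R$ and fixes $y$. By (\ref{eq:retract}) the homomorphism $\alpha(\cdot,y)$ maps it into $K^\flat(x)R$. So $K^\alpha(y,x)$ contains the kernel of a homomorphism from the finitely generated group $\Lambda(y)$ to an abelian group of finite exponent. Therefore $K^\alpha(y,x)$ has finite index in $F$ and contains $[R,R]$.

It also contains $R_0$, since $\alpha(r,y) \in K^\flat(x)$ for $r \in R_0$. It contains $R_1$, since $\alpha(r,y) = r \in J$ for $r \in R_1$. As $K^\alpha$ is a field of subgroups, it contains the normal closure $J$. So $\cX^\alpha$ is a finite system over $F/J$.
\end{proof}

\section{Traces of solvable groups}
\label{sec:traces}

\begin{theorem}
\label{thm:traces}
Let $G$ be a countable virtually solvable group, $N \nrm G$ an abelian normal subgroup and $\tau$ a trace on $G$. There are a $G$-space $(X,\mu)$ and a Borel family of positive definite functions $\psi_x$ on $G$ with $\psi_x(e) = 1$ such that
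\begin{enumerate}
\item $\tau = \int \psi_x \,\mathrm{d}\mu(x)$, and $\psi_{gx}(ghg^{-1}) = \psi_x(h)$ for all $g,h \in G$,
\item the subgroup $H(x)$ generated by $\{g : \psi_x(g) \ne 0\}$ is contained in $G_x$,
\item $K(x) = \{g : |\psi_x(g)| = 1\}$ is a normal subgroup of $H(x)$ containing $N$, and
\item $H(x)/K(x)$ is locally finite.
\end{enumerate}
\end{theorem}

The proof takes up this section. It is an infinite dimensional form of Clifford theory: we diagonalize as much as possible, and show that what is left is locally finite.

\subsection*{A maximal invariant abelian subalgebra}
By the GNS construction $\tau = \tr \circ \pi$, where $\pi$ is a homomorphism from $G$ to the unitary group of a von Neumann algebra $\cM$ with separable predual and $\tr$ is a faithful normal tracial state. Consider the abelian von Neumann subalgebras of $\cM$ that contain $\pi(N)$ and are normalized by $\pi(G)$. By Zorn's lemma there is a maximal one, say $\cA$.

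Write $\cA = L^\infty(X,\mu)$, where $\mu$ is given by $\tr$ and $X$ is a $G$-space with $\pi(g)a\pi(g)^* = a \circ g^{-1}$ for $a \in \cA$. Let $\mathrm{E} : \cM \to \cA$ be the trace preserving conditional expectation, and define
$$ \psi_x(g) = \mathrm{E}(\pi(g))(x). $$
The map $\mathrm{E}$ is positive, unital and trace preserving, and it commutes with conjugation by $\pi(G)$. So the functions $\psi_x$ are positive definite and normalized, and Item (1) holds. For $a \in \cA$ we have
$$ \mathrm{E}(\pi(g))\,a = \mathrm{E}(\pi(g)a) = (a \circ g^{-1})\,\mathrm{E}(\pi(g)). $$
Letting $a$ range over a countable family that separates points, we see that $\psi_x(g) = 0$ unless $gx = x$. This is Item (2). In particular $\psi_x$ restricts to a trace on $H(x)$.

If $|\psi_x(k)| = 1$ then $k$ acts by a scalar on the cyclic vector of the GNS representation of $\psi_x$. Hence
\begin{equation}
\label{eq:scalar}
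\psi_x(gk) = \psi_x(g)\psi_x(k) \qquad \forall g \in G, \; k \in K(x).
\end{equation}
So $K(x)$ is a subgroup, and $\psi_x$ restricts to a homomorphism from it to the unit circle, with kernel $L(x) = \{g : \psi_x(g) = 1\}$. By conjugation invariance, $K(x)$ and $L(x)$ are normal in $H(x)$, and $K(x)/L(x)$ is central in $H(x)/L(x)$. Since $\pi(N) \subset \cA$ we have $N \le K(x)$. This is Item (3). Note that $H$, $K$ and $L$ are fields of subgroups.

Maximality is used only through the following lemma.

\begin{lemma}
\label{lem:primitive}
Let $A$ be a field of subgroups with $A(x) \le H(x)$ and $[A(x),A(x)] \le L(x)$. Then $A(x) \le K(x)$.
\end{lemma}

\begin{proof}
For $g \in G$ let $p_g \in \cA$ be the indicator function of $\{x : g \in A(x)\}$, and put $w_g = p_g\pi(g)$. The element $g$ fixes this set pointwise, so $w_g$ commutes with $\cA$ and $w_g^* = w_{g^{-1}}$. It follows that $w_gw_h = p_gp_h\pi(gh)$, and that
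$$ \|w_gw_h - w_hw_g\|_2^2 = 2\int p_g(x)p_h(x)\left(1 - \mathrm{Re}\,\psi_x(ghg^{-1}h^{-1})\right)\mathrm{d}\mu(x) = 0. $$
The equivariance of $A$ gives $\pi(h)w_g\pi(h)^* = w_{hgh^{-1}}$. So $\cA$ and the elements $w_g$ generate an abelian von Neumann algebra normalized by $\pi(G)$. By maximality $w_g \in \cA$. Hence $p_g\mathrm{E}(\pi(g)) = w_g$, and this function has modulus $p_g$.
\end{proof}

\subsection*{Abelian sections}
We now omit the point $x$ from the notation. Every subgroup below is obtained from $\psi_x$ by a conjugation equivariant Borel construction, and so it is a field of subgroups. The orthogonality argument in the next proof is a standard tool in character theory; compare \cite{Bek, LV}.

\begin{lemma}
\label{lem:section}
Let $M$ be a field of subgroups with $K \le M \nrm H$ and with $M/K$ abelian. Then the center of $M/L$ is $K/L$, and the image of $H$ in $\Aut(M/L)$ is locally finite.
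\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{lem:primitive}, applied to the preimage in $M$ of the center of $M/L$.

If $m \in M \setminus K$, there is thus $m' \in M$ with $[m,m'] \in K \setminus L$. Conjugation invariance and (\ref{eq:scalar}) give $\psi(m) = \psi(m[m,m']) = \psi(m)\psi([m,m'])$. So $\psi$ vanishes on $M \setminus K$.

Let $h \in H$ satisfy $\psi(h) \ne 0$. Let $\xi$ be the cyclic vector of the GNS representation of $\psi$. For $m \in M$ consider the unit vector $v_m = m^{-1}hm\,\xi = h[h,m]\,\xi$. Then $[h,m] \in M$ and
$$ \langle v_m,\xi\rangle = \psi(h), \qquad \langle v_m,v_{m'}\rangle = \psi([h,m']^{-1}[h,m]). $$
So $v_m$ and $v_{m'}$ are orthogonal unless $[h,m]K = [h,m']K$. By Bessel's inequality the commutators $[h,m]$ lie in finitely many cosets of $K$. Moreover, if $[h,m] = [h,m']k$ with $k \in K$, then
$$ \psi(h) = \psi(h[h,m]) = \psi(h[h,m'])\psi(k) = \psi(h)\psi(k), $$
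so that $k \in L$. Hence $hL$ has finitely many conjugates under $M$. That is, $h$ fixes pointwise a subgroup of finite index in $M/L$.

Such elements $h$ generate $H$. So for every finitely generated subgroup $P \le H$, the subgroup $M_P = \{m \in M : [P,m] \subset L\}$ has finite index in $M$. It contains $K$. By Lemma \ref{lem:finitary}, a subgroup $P_1$ of finite index in $P$ acts trivially on $M/K$. The action of $h \in P_1$ on $M/L$ is determined by the homomorphism
$$ M/M_P \to K/L, \qquad m \mapsto [h,m]L. $$
There are finitely many such homomorphisms, since $M/M_P$ is finite and $K/L$ embeds in the circle. So $P$ has finite image in $\Aut(M/L)$.
\end{proof}

\subsection*{Conclusion of the proof}
Let $\Sigma \nrm G$ be a solvable subgroup of finite index, of derived length at most $d$. We construct fields $C_0, C_1,\ldots,C_d$ such that
$$ K \le C_i \nrm H, \qquad C_i^{(d-i)} \le K, \qquad H/C_i \text{ is locally finite.} $$
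Start with $C_0 = (H \cap \Sigma)K$. Given $C_i$ with $i < d$, the field $M = C_i^{(d-i-1)}K$ satisfies the assumptions of Lemma \ref{lem:section}. Let $C_{i+1}$ be the kernel of the action of $C_i$ on $M/L$. Then $K \le C_{i+1} \nrm H$. The group $H/C_{i+1}$ embeds in the product of $H/C_i$ with the image of $H$ in $\Aut(M/L)$, so it is locally finite. Since the center of $M/L$ is $K/L$, we have
$$ C_{i+1}^{(d-i-1)} \le C_{i+1} \cap M = K. $$
This completes the construction. As $C_d = K$, Item (4) of Theorem \ref{thm:traces} follows. \qed

\section{Stability of free solvable groups}
\label{sec:stability}

\subsection*{Rewiring a trace}

\begin{theorem}
\label{thm:HS}
If $F/R$ is rewirable and virtually solvable, then $G = F/[R,R]$ is Hilbert--Schmidt stable.
\end{theorem}

\begin{proof}
The pointwise limits of finite dimensional traces on $G$ form a closed convex set $\mathcal{T}$. By Theorem \ref{thm:criteria} we must show that it contains every trace $\tau$. Apply Theorem \ref{thm:traces} with $N = R/[R,R]$, and pull back the action, the functions $\tau, \psi_x$ and the fields $H,K$ to $F$. Since $R \le K(x)$, we get a system $\cX = (X,\mu,H,K)$ over $F/R$.

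Let $(Y,\nu,\varphi,\alpha)$ be a rewiring of cost less than $\varepsilon$ such that $\cX^\alpha$ is finite and over $F/R$. Define
$$ \psi^\alpha_y(f) = \psi_{\varphi(y)}(\alpha(f,y)) \quad\text{and}\quad \tau_\varepsilon = \int \psi^\alpha_y \,\mathrm{d}\nu(y). $$
The function $\psi^\alpha_y$ vanishes outside the subgroup $H^\alpha(y)$. On that subgroup it is the composition of a homomorphism with a positive definite function. So $\psi^\alpha_y$ is positive definite on $F$. By (R1) and (\ref{eq:conj}) we have $\psi^\alpha_{gy}(gfg^{-1}) = \psi^\alpha_y(f)$ for all $f,g \in F$. Hence $\tau_\varepsilon$ is a trace on $F$, and Lemma \ref{lem:basic} gives
\begin{equation}
\label{eq:close}
|\tau_\varepsilon(f) - \tau(f)| \le 2\varepsilon|f| \qquad \forall f \in F.
\end{equation}

Let $\Lambda(y)$ be the largest normal subgroup of $F$ contained in $K^\alpha(y)$. It has finite index and contains $R$. By (\ref{eq:scalar}), the restriction of $\psi^\alpha_y$ to $\Lambda(y)$ is a homomorphism to the circle. So $\psi^\alpha_y = 1$ on $[\Lambda(y),\Lambda(y)]$. Splitting $Y$ into the invariant level sets of $\Lambda(y)$, we express $\tau_\varepsilon$ as a countable convex combination of traces, each of which factors through a group $F/[\Lambda,\Lambda]$ with $R \le \Lambda$ and $[F:\Lambda] < \infty$.

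These groups are virtually abelian quotients of $G$. Every trace of a finitely generated virtually abelian group is a limit of finite dimensional ones \cite{HS}. Therefore $\tau_\varepsilon$ descends to $G$ and lies in $\mathcal{T}$. By (\ref{eq:close}) so does $\tau$.
\end{proof}

\subsection*{The main results}
All parts of Theorem \ref{thm:rewirable} are now established. Item (1) follows from Proposition \ref{prop:cosofic} and Theorem \ref{thm:criteria}. Item (2) is Proposition \ref{prop:polycyclic}. Items (3), (4) and (5) are Theorems \ref{thm:extension}, \ref{thm:wreath} and \ref{thm:HS}.

\begin{proof}[Proof of Theorem \ref{thm:varieties}]
The trivial group $F/F$ is rewirable by Proposition \ref{prop:polycyclic}. Applying Theorem \ref{thm:extension} successively with $\cV_d,\ldots,\cV_1$ shows that $Q$ is rewirable. By Theorem \ref{thm:wreath} so are the iterated wreath products. All these groups are solvable, hence amenable, hence permutation stable.
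\end{proof}

It remains to deduce Theorem \ref{thm:main}, which we restate.

\begin{theorem*}
The free solvable group $F/F^{(d)}$ is permutation stable and Hilbert--Schmidt stable for every $d \in \NN$.
\end{theorem*}

\begin{proof}
Take every $\cV_i$ in the preceding proof to be the variety of abelian groups. We find that $F/F^{(d)}$ is rewirable and permutation stable for every $d \ge 0$. Hilbert--Schmidt stability follows from Theorem \ref{thm:HS} with $R = F^{(d-1)}$.
\end{proof}

\end{document}
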